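\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,booktabs,amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\tmax}{T_{\max}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ub}{\bar u}
\newcommand{\wb}{\bar w}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
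\setkomafont{title}{\normalfont\Large}
\title{The critical strength of logistic damping in quasilinear parabolic--elliptic Keller--Segel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\KOMAoptions{abstract=true}
\begin{abstract}\noindent
In smooth bounded domains $\Omega\subset\R^n$, $n\ge2$, and for $0<m<2-\frac2n$, we couple
\[u_t=\nabla\cdot((u+1)^{m-1}\nabla u-u\nabla v)+\lambda u-\mu u^{1+\kappa}\]
to either $0=\Delta v-\frac1{|\Omega|}\io u+u$ (JL) or $0=\Delta v-v+u$ (PE).
For constant $\lambda\ge0$ and $\mu>0$, we show that each system has solutions blowing up in finite time if and only if
\[\kappa<1,\qquad\text{or}\qquad\kappa=1\ \text{ and }\ \mu<1-\frac2{n(2-m)}.\]
The mass and the interior blow-up point can be prescribed. For $\mu(x)=\mu_1|x|^\alpha$ in a ball, we identify the critical exponent as $\kappa=1+\frac{\alpha(2-m)}2$, for all these $m$ in (JL) and for $m>1-\frac2n$ in (PE).
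\end{abstract}

\section{Introduction}
Where exactly is the line between degradation that prevents chemotactic collapse and degradation that does not? We study this question for
\begin{equation}\label{sys}
\begin{cases}
u_t=\nabla\cdot((u+1)^{m-1}\nabla u-u\nabla v)+\lambda(x)u-\mu(x)u^{1+\kappa}&\text{in }\Omega\times(0,\tmax),\\
0=\Delta v-z+u&\text{in }\Omega\times(0,\tmax),\\
\partial_{\mathbf n}u=\partial_{\mathbf n}v=0&\text{on }\partial\Omega\times(0,\tmax),\\
u(\cdot,0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
We call this system (JL) if $z=\frac1{|\Omega|}\io u$ and $\io v=0$, after J\"ager and Luckhaus \cite{JL}, and (PE) if $z=v$.

Sufficient conditions for global existence are well understood when the coefficients are constant. For $m=1$, Tello and Winkler \cite{TW} obtained bounded solutions if $\kappa>1$, or if $\kappa=1$ and $\mu>\frac{n-2}n$. Solutions are still global for $\mu=\frac{n-2}n$ \cite{KS}. With nonlinear diffusion, the condition on $\mu$ becomes $\mu>1-\frac2{n(2-m)}$ \cite{WMZ,Ta1}.

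Blow-up has been harder to detect. The first examples are due to Winkler \cite{W11,W18}, and nonlinear diffusion was included in \cite{LMZ}. Black, Fuest and Lankeit \cite{BFL} treated both systems in balls, with $n\ge3$, $m<2-\frac2n$ and radial coefficients satisfying $\mu(x)\le\mu_1|x|^\alpha$ (see \cite{F20} for the planar case). Their admissible exponents always lie below $\frac12+\frac\alpha n$. For (JL) with constant coefficients and $m=1$, Fuest \cite{F21} reached $\kappa<\min\{1,\frac{n-2}2\}$, as well as $\kappa=1$ for $\mu<\frac{n-4}n$. Tanaka \cite{Ta1} extended the first of these results to nonlinear diffusion. For (PE), the generalization \cite{Ta2} to nonlinear sensitivities reproduces the range of \cite{BFL}.

The work closest to ours is that of Liu, Wang and Zhou \cite{LWZ}. They proved blow-up for every constant $\mu<\frac13$ in the Cauchy problem in $\R^3$ with $m=\kappa=1$, $\lambda=0$ and $-\Delta v=u$. They also name higher dimensions, subquadratic damping and bounded domains as expected extensions, without carrying these out.

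\paragraph{Main results.}
Throughout, $\Omega\subset\R^n$, $n\ge2$, is a smooth bounded domain, $\lambda,\mu\ge0$ are H\"older continuous on $\overline\Omega$, $\kappa\ge0$, $\alpha\ge0$ and $0<m<2-\frac2n$. We set
\[
p_*:=\frac2{2-m}\in(1,n),\qquad \mu_*:=1-\frac2{n(2-m)},\qquad \kappa_*:=1+\frac{\alpha(2-m)}2 .
\]

\begin{theorem}\label{th1}
Let $x_0\in\Omega$ and $M_0>0$, and assume one of the following.
\begin{itemize}
\item[(A)] $\lambda$ and $\mu$ are $C^\infty$ near $x_0$, and either $\kappa<1$, or $\kappa=1$ and $\mu(x_0)<\mu_*$.
\item[(B)] $m\ge2-\frac4n$, $\kappa<\kappa_*$ and $\mu(x)\le\mu_1|x-x_0|^\alpha$ in $\Omega$ for some $\mu_1>0$.
\end{itemize}
Then for each of (JL) and (PE) there is a positive $u_0\in C^\infty(\overline\Omega)$ with $\io u_0=M_0$ whose solution has finite existence time $T$. It stays bounded outside every neighbourhood of $x_0$, and
\[(T-t)\,u(x_0+(T-t)^\gamma y,t)\to Q(y)\qquad\text{locally uniformly as }t\nearrow T\]
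for some $\gamma>0$ and some positive, radially decreasing function $Q$.
\end{theorem}

In the setting of \cite{BFL}, the restriction on $m$ in (B) can be relaxed or dropped.

\begin{theorem}\label{th2}
Let $\Omega=B_R(0)$, $M_0>0$ and $\kappa<\kappa_*$. Let $\lambda,\mu$ be radial with $\mu(r)\le\mu_1r^\alpha$ for some $\mu_1>0$.

\textbf{(i)} If $m>1-\frac2n$, then each of (JL) and (PE) has a solution with $\io u_0=M_0$ that blows up in finite time.

\textbf{(ii)} For (JL), the same holds for all $m\in(0,2-\frac2n)$ if, for some $\beta\in(0,1)$,
\begin{equation}\label{mono}
\lambda\in C^{1+\beta}([0,R]),\qquad\mu\in C^\beta([0,R])\cap C^{1+\beta}((0,R]),\qquad\lambda'\le0\le\mu'.
\end{equation}
If in addition $m<2-\frac4n$, then for each $M_1\in(0,M_0)$ there is $r_1>0$ such that every H\"older continuous, radially nonincreasing $u_0\ge0$ with $\io u_0=M_0$ and $\int_{B_{r_1}}u_0\ge M_1$ leads to finite-time blow-up.
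\end{theorem}

The constants $\mu_*$ and $\kappa_*$ cannot be increased.

\begin{proposition}\label{prop}
All solutions of (JL) and (PE) are global if
\begin{enumerate}
\item $\kappa=1$ and $\mu\ge\mu_*$ in $\Omega$, or
\item $\kappa>\kappa_*$ and $\mu(x)\ge\mu_2|x-x_0|^\alpha$ in $\Omega$ for some $\mu_2>0$ and $x_0\in\Omega$.
\end{enumerate}
In case (ii) they are also bounded.
\end{proposition}

\begin{remark}
\begin{enumerate}
\item For smooth $\lambda\ge0$ and smooth $\mu>0$ on $\overline\Omega$, the classification is complete: blow-up solutions exist if and only if $\kappa<1$, or $\kappa=1$ and $\min\mu<\mu_*$.
\item The hypotheses of \cite[Theorem~1.2]{BFL} include \eqref{mono} for (JL) and $m\ge1$ for (PE). Theorem~\ref{th2} thus replaces each bound on $\kappa$ in that theorem by the optimal bound $\kappa_*$.
\item For $\alpha>0$, two cases remain open. One is $\kappa=\kappa_*$. The other is the full range $\kappa<\kappa_*$ when $m\le1-\frac2n$, for (PE) or without \eqref{mono}. We do not treat the mass-critical exponent $m=2-\frac2n$, and we do not claim that the solutions in Theorem~\ref{th1} are stable.
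\end{enumerate}
\end{remark}

Table~\ref{tab} compares the results for constant coefficients.

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}\toprule
&\cite{BFL}&\cite{F21,Ta1,Ta2}&present article\\\midrule
(JL), $n=3$, $m=1$&$\frac13$&$\frac12$&$1$\\
(PE), $n=3$, $m=1$&$\frac16$&$\frac16$&$1$\\
(JL), $n\ge3$&$\le\frac12$&$\min\{1,\frac{n(2-m)}2-1\}$&$1$\\
(PE), $n\ge3$, $m\ge1$&$\le\frac16$&$\le\frac16$&$1$\\\bottomrule
\end{tabular}
\caption{Supremum of the exponents $\kappa$ for which blow-up is obtained in a ball.}\label{tab}
\end{table}

\paragraph{Main ideas.}
Theorem~\ref{th1} follows by perturbing a self-similar solution of a limit equation (Section~\ref{sec:prof}). In case (A) we follow the idea of \cite{LWZ} and discard diffusion. The resulting profiles, found in \cite{LWZ} for $n=3$ by a phase-plane analysis, have an explicit Lagrangian form in every dimension. They can contract more slowly than the diffusion length $(T-t)^{1/p_*}$ precisely if the quadratic damping coefficient is below $\mu_*$. In case (B) we keep diffusion, discard the damping and construct a profile by shooting. For $m=1$ such profiles are well known \cite{BCKSV}.

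We then remove finitely many unstable directions with Brouwer's theorem. This strategy is familiar from \cite{MZ,MRRS}, and related stability results for the Keller--Segel system are in \cite{CZ,LZ}. Our version (Sections~\ref{sec:pert} and~\ref{sec:th1}) rests on the maximum principle in weighted spaces. It therefore accommodates quasilinear diffusion and nonradial settings, and it needs no information about individual eigenvalues.

For $m<2-\frac4n$ we keep the viewpoint of \cite{BFL} that pointwise upper estimates lead to blow-up, but we use the scale-invariant estimate $u\le K|x|^{-p_*}$ (Section~\ref{sec:rad}). For $m>1-\frac2n$ we derive it from a barrier that bounds $u$ in terms of the enclosed mass, in the spirit of \cite{FM,SW}. Under \eqref{mono} we combine Fuest's inequality between $u$ and its spatial mean \cite{F21} with a descent through dyadic scales.

\section{Preliminaries}
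Balls $B_r$ are centred at $0$, and $\lambda_1:=\max\lambda$. We write $f\asymp g$ if $f/g$ lies between two positive constants. The first lemma follows from the usual fixed point argument; see \cite{CW,TW} and \cite[Section~2]{BFL}.

\begin{lemma}\label{lm:loc}
For H\"older continuous $u_0\ge0$, each system has a unique maximal classical solution. If $\tmax<\infty$, then $u$ is unbounded. Moreover $u,z\ge0$ and $\io u(\cdot,t)\le\e^{\lambda_1t}\io u_0$, and positivity and radial symmetry are preserved.
\end{lemma}

With $D(u):=(u+1)^{m-1}$, the first equation reads
\begin{equation}\label{nondiv}
u_t=\nabla\cdot(D(u)\nabla u)-\nabla v\cdot\nabla u+u^2+(\lambda-z)u-\mu u^{1+\kappa}.
\end{equation}

\begin{lemma}\label{lm:riesz}
Let $q\in(1,n)$, $\ell\in[0,1]$ and $d(x):=(|x|^2+\ell^2)^{1/2}$. Then
\[\int_{\R^n}|x-x'|^{1-n}d(x')^{-q}\,dx'\le Cd(x)^{1-q},\]
and $u\le Kd^{-q}$ in $\Omega$ implies $z\le CKd^{1-q}$ in $\Omega$. Here $C$ does not depend on $\ell$.
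\end{lemma}
\begin{proof}
Split the integral into the parts $|x'-x|\le d(x)/2$, $|x'|\ge2d(x)$ and the rest. The second claim is clear for (JL). For (PE) it holds because the Neumann Green function of $-\Delta+1$ is bounded by $C|x-x'|^{1-n}$.
\end{proof}

Away from the origin, solutions will change little in a short time.

\begin{lemma}\label{lm:outer}
Let $B_{4R_0}\subset\Omega$, $K,M_0>0$ and $\mathcal A:=\{R_0/2\le|x|\le3R_0\}$. There are $T_0,C>0$ and $\vartheta\in(0,1)$ with the following property. Suppose that $\io u_0\le M_0$, that $u_0+|\nabla u_0|\le K$ in $\Omega\setminus B_{R_0/4}$, and that $u\le K$ on $\partial B_{R_0/4}\times[0,t_1]$, where $t_1<\min\{T_0,\tmax\}$. Then for $t\le t_1$,
\[
|u-u_0|\le Ct^\vartheta\ \text{ in }\mathcal A,\qquad u\le\sup_{\Omega\setminus B_{R_0/2}}u_0+Ct^\vartheta\ \text{ in }\Omega\setminus B_{R_0}.
\]
If moreover $\lambda,\mu\in C^\infty(\overline B_{4R_0})$, and $1/u_0$ and the derivatives of $u_0$ up to order $k+4$ are bounded by $K$ in $B_{4R_0}\setminus B_{R_0/4}$, then $\|u-u_0\|_{C^k(\mathcal A)}\le Ct$, with $T_0$ and $C$ depending also on $k$.
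\end{lemma}
\begin{proof}
By \eqref{nondiv}, comparison with the solution of $y'=y^2+\lambda_1y$ gives $u\le2K$ in $\Omega\setminus B_{R_0/4}$ if $T_0$ is small. Since $\|v\|_{W^{1,1}(\Omega)}\le C\|u\|_{L^1(\Omega)}$, interior elliptic estimates bound $\nabla v$ near $\mathcal A$. The local H\"older estimate up to $t=0$ \cite[Chapter~III, \S10]{LSU} gives the first inequality. The same comparison in $\Omega\setminus B_{R_0}$ gives the second.

In the smooth case, $u$ is thus bounded below near $\mathcal A$, and $D(u)$ is uniformly H\"older continuous there. Differentiating in $x$ and alternating interior elliptic estimates with parabolic $L^q$ estimates \cite[Chapter~IV]{LSU}, we bound $u$ and $v$ in $C^{k+2}(\mathcal A)$. Then \eqref{nondiv} bounds $u_t$ in $C^k(\mathcal A)$.
\end{proof}

\section{Self-similar profiles}\label{sec:prof}
Let $\cG f:=\nabla\Gamma*f$, where $\Gamma$ is the fundamental solution of $-\Delta$ in $\R^n$, and let $\jy:=(1+|y|^2)^{1/2}$. For a radial function $Q$ we put $W(r):=r^{-n}\int_0^rs^{n-1}Q(s)\,ds$, so that $rW'=Q-nW$ and $\cG Q=-Wy$. We look for decreasing solutions of
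\begin{equation}\label{prof}
Q+(\gamma-W)rQ'=\frac\nu m\Delta Q^m+(1-\mu_0)Q^2,\qquad\nu\in\{0,1\},
\end{equation}
which satisfy, with $p:=1/\gamma$,
\begin{equation}\label{symb}
Q\asymp W\asymp\jy^{-p},\qquad|\nabla^lQ|+|\nabla^lW|\le C_l\jy^{-p-l}.
\end{equation}

\begin{lemma}\label{lm:inv}
Let $\nu=0$, $\mu_0\in[0,1)$, $j\in\mathbb N$ and $\gamma:=\frac1{n(1-\mu_0)}+\frac1{2j}$. Then \eqref{prof} has a smooth, positive, decreasing solution which satisfies \eqref{symb} for all $l$. Moreover, $W'\le0$ and $\gamma-W\ge\frac1{2j}$.
\end{lemma}
\begin{proof}
With $c:=\frac1{1-\mu_0}$, define
\[
r(a)^n:=n\int_0^as^{n-1}(1+s^{2j})^c\,ds,\qquad Q(r(a)):=\frac c{1+a^{2j}}\qquad(a\ge0).
\]
Since $r(a)/a$ is a smooth positive function of $a^2$ and $r'>0$, the function $Q$ is smooth on $\R^n$. We have
\[(\gamma-W)r^n=\tfrac1{2j}a^n(1+a^{2j})^c,\]
because both sides vanish at $a=0$ and have the same $a$-derivative. Hence $(\gamma-W)r=\frac a{2j}r'(a)$, and
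\[(\gamma-W)rQ'=\frac a{2j}\frac{d}{da}\frac c{1+a^{2j}}=\frac{Q^2}c-Q .\]
This is \eqref{prof}. As $Q$ decreases, so does $W$, and $W(0)=\frac cn=\gamma-\frac1{2j}$. For large $a$ we have $r\asymp a^{2j\gamma}$, so $Q\asymp\jy^{-p}$. Since $p<n$, also $W\asymp\jy^{-p}$. The bounds on derivatives follow by applying $r\partial_r$ repeatedly to \eqref{prof} and to $rW'=Q-nW$.
\end{proof}

From now on we write $X_*:=n-p_*$.

\begin{lemma}\label{lm:visc}
Let $m\ge2-\frac4n$, $\nu=1$, $\mu_0=0$ and $\gamma=1/p_*$. Then \eqref{prof} has a smooth, positive, decreasing solution which satisfies \eqref{symb} for $l\le2$.
\end{lemma}
\begin{proof}
Here $p=p_*\ge\frac n2$. Let
\[X:=\frac QW,\qquad Y:=r^2WQ^{1-m},\qquad\Theta:=\frac{X-X_*}{pQ},\qquad s:=\log r.\]
After multiplication by $r^{n-1}$ and integration, \eqref{prof} becomes $rQ'=-Y(1-\Theta)Q$. Consequently
\begin{equation}\label{XY}
X_s=X\big(n-X-Y(1-\Theta)\big),\qquad Y_s=Y\big(2+X-n+(m-1)Y(1-\Theta)\big).
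\end{equation}
We consider the regular solution with $Q(0)=a>1$, which depends smoothly on $a$. At $r=0$ we have $X=n$ and $\Theta=1/a$. As long as $0<\Theta<1$, the function $Q$ decreases and $X_*<X<n$. Since $r^nW$ increases, the solution can then be continued. For $i\in\{0,1\}$, let $I_i$ be the set of those $a$ for which $\Theta$ first leaves $(0,1)$ through the value $i$.

\emph{Step 1: $I_0$ and $I_1$ are open.} At an exit with $\Theta=1$ we have $Q'=0$ and $Q=1-\frac{n-X}p<1$. So \eqref{prof} gives $Q''>0$. At an exit with $\Theta=0$ we have $X=X_*$. There $X_s\neq0$, since otherwise $(X,Y)$ would be the constant solution $(X_*,p)$ of \eqref{XY}. Both exits are therefore transversal.

\emph{Step 2: $a\in I_1$ for $a$ near $1$.} As $a\searrow1$, the quotient $\frac{Q-1}{a-1}$ converges locally in $C^1$ to the solution of
\[\psi''+\Big(\frac{n-1}r-br\Big)\psi'+\psi=0,\qquad\psi(0)=1,\qquad b:=\frac1p-\frac1n\in\Big(0,\frac12\Big).\]
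The function $\varphi:=-\psi'/r$ satisfies $\varphi(0)>0$ and
\[(r^{n+1}\e^{-br^2/2}\varphi')'=-(1-2b)r^{n+1}\e^{-br^2/2}\varphi.\]
If $\varphi$ stayed positive, this would force $\varphi'\to-\infty$. So $\varphi$ changes sign. Hence $Q'$ becomes positive on a bounded interval on which $X$ stays close to $n$.

\emph{Step 3: $a\in I_0$ for large $a$.} As $a\to\infty$, the functions $a^{-1}Q(a^{-1/p}r)$ converge to the regular solution of the same system with $\Theta$ replaced by $0$, locally uniformly where this solution is positive. It suffices to show that this limit solution reaches $X=X_*$, which it then does transversally.

Suppose it does not. Then $Z:=r^pW$ increases, since $Z_s=(X-X_*)Z$, and $Y=Z^{2/p}X^{1-m}$. If $Z\to\infty$, then $X_s\to-\infty$, which is impossible. So $Z$ converges, and $X-X_*$ is integrable at $s=\infty$ with bounded derivative. It follows that $(X,Y)\to(X_*,p)$. The linearization at this point has determinant $2X_*$ and trace $-t_*$, where $t_*:=n+2-2p\le\min\{2,2X_*\}$. If $t_*<0$, the point is a source and cannot be approached. If $t_*\ge0$, then $t_*^2\le4X_*<8X_*$. The eigenvalues are then not real, so the trajectory winds around the point, contradicting $X>X_*$.

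\emph{Step 4: asymptotics.} By connectedness, there is $a>1$ with $0<\Theta<1$ for all $r$. Let $Q_\infty:=\lim_{r\to\infty}Q$. If $0<Q_\infty<1$, then $X\to n$ and $\Theta\to1/Q_\infty>1$, which is false. If $Q_\infty\ge1$, then $1-\Theta\ge\frac{n-X}{pQ}$. In this case $G:=r^n(nW-Q)>0$ satisfies $G'=-r^nQ'\ge crG$, contradicting $G\le Cr^n$. Thus $Q_\infty=0$.

From $0<X-X_*<pQ$ we see that $Q$ and $W$ decay exponentially in $s$, and then that $r^pW$ has a positive finite limit. So $Q\asymp W\asymp\jy^{-p}$, $Y\asymp1$ for large $r$, and $\pi:=rQ'/Q$ is bounded. Put $H:=1+\pi/p$. Since
\[\tfrac1m\Delta Q^m=r^{-2}Q^m(\pi_s+m\pi^2+(n-2)\pi),\]
equation \eqref{prof} gives $pH_s=\frac YWH+O(1)$. If $|H|/W$ exceeded a sufficiently large constant at some large $s$, then $|H|$ would grow at least linearly from there on, because $W$ decreases. As $H$ is bounded, we get $H=O(W)$ and $\pi_s=O(1)$. This proves \eqref{symb} for $l\le2$.
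\end{proof}

\section{Solutions near a profile}\label{sec:pert}
In this section and the next, we assume the hypotheses of Theorem~\ref{th1} with $x_0=0$.

In case (A), let $\mu_0:=\mu(0)$ if $\kappa=1$ and $\mu_0:=0$ if $\kappa<1$. As $\mu_0<\mu_*$, we can take $Q$ from Lemma~\ref{lm:inv} with $j$ so large that $\gamma<1/p_*$. In case (B), we take $Q$ from Lemma~\ref{lm:visc}. In both cases $p=1/\gamma\in(1,n)$. We fix $\sigma\in(0,\min\{1,p-1\})$ such that
\begin{equation}\label{sigma}
\begin{aligned}
&\sigma\le p(2-m)-2,\ \text{ and }\ \sigma\le p(1-\kappa)\text{ if }\kappa<1,&&\text{in case (A)},\\
&\sigma\le\alpha+p(1-\kappa)&&\text{in case (B)}.
\end{aligned}
\end{equation}
In case (B), let $k_0:=k_1:=0$. In case (A), let $k_1:=k_0+1$, where $k_0\ge2$ is so large that
\begin{equation}\label{k0}
2Q\le\frac1{2j}\Big(k_0\jy^{-2}+\frac12\jy^{-1}\Big).
\end{equation}
This is possible because $p>1$.

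For $0\le t<T\le1$ we use the notation
\[
\theta:=T-t,\quad y:=\theta^{-\gamma}x,\quad\tau:=-\log\theta,\quad d:=(|x|^2+\theta^{2\gamma})^{1/2},\quad\rho:=\jy=\theta^{-\gamma}d .
\]
Note that $\theta d^{-p}=\rho^{-p}$. The function $\ub:=\theta^{-1}Q(y)\asymp d^{-p}$ solves
\[
\cD\ub=\frac\nu m\Delta\ub^m+(1-\mu_0)\ub^2,\qquad\cD:=\partial_t+\cG\ub\cdot\nabla=\partial_t-\theta^{-1}W(y)\,x\cdot\nabla .
\]
To a function $g(x,t)$ we associate $h(y,\tau):=\theta g(x,t)$. For $\eps\in(0,\frac\sigma2]$, let $\cX_{k,\eps}$ be the closure of $C_c^\infty(\R^n)$ in the norm $\|h\|_{k,\eps}:=\max_{l\le k}\sup\jy^{p-\eps+l}|\nabla^lh|$. Then
\begin{equation}\label{norms}
\e^{\gamma\eps\tau}\|h(\cdot,\tau)\|_{k,\eps}=\max_{l\le k}\sup_xd^{p-\eps+l}|\nabla^lg(x,t)|.
\end{equation}
Lemma~\ref{lm:riesz} gives $|\cG h|\le C\|h\|_{0,\eps}\jy^{1+\eps-p}$. Rescaled Schauder estimates and interpolation on the balls of radius $\jy/2$ around $y$ then give, for $k\ge1$ and every $\delta>0$,
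\begin{equation}\label{interp}
\|h\|_{k-1,\eps}+\max_{l\le k}\sup\jy^{p-\eps-1+l}|\nabla^l\cG h|\le\delta\|h\|_{k,\eps}+C_\delta\|h\|_{0,\eps}.
\end{equation}

The linearization around $\ub$ is
\begin{equation}\label{lin}
\cD g=\nu\Delta(\ub^{m-1}g)+\cK g,\qquad\cK g:=2(1-\mu_0)\ub g-\cG g\cdot\nabla\ub .
\end{equation}
In the variables $(y,\tau)$, it is the autonomous equation
\[
h_\tau=\mathcal Lh:=\nu\Delta(Q^{m-1}h)-(\gamma-W)y\cdot\nabla h-h+2(1-\mu_0)Qh-\cG h\cdot\nabla Q .
\]
Let $k\in\{k_0,k_1\}$. The local part of $\mathcal L$ generates a strongly continuous semigroup on $\cX_{k,\eps}$. For $\nu=0$ this follows by characteristics from \eqref{symb}. For $\nu=1$ one exhausts $\R^n$ by Dirichlet problems and uses the barriers $\e^{C\tau}\jy^{\eps'-p}$, $\eps'>0$. The nonlocal term is a bounded operator, so $\mathcal L$ generates a strongly continuous semigroup $S(\tau)$. By characteristics, or by parabolic regularity and the maximum principle, together with Gronwall's inequality, $S(\cdot)h_0$ is the only distributional solution in $C([0,\tau];\cX_{k,\eps})$ with initial value $h_0$. In particular, the semigroups on the different spaces are consistent.

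The next estimate shows that slow decay can only originate from a bounded set of $y$.

\begin{lemma}\label{lm:lin}
Let $k\in\{k_0,k_1\}$ and $\eps\in(0,\frac\sigma2]$. There are $C,L>0$ such that for all $h_0\in\cX_{k,\eps}$ and $\tau\ge0$,
\[
\e^{\gamma\eps\tau}\|S(\tau)h_0\|_{k,\eps}\le C\|h_0\|_{k,\eps}+C\sup_{0\le\tau'\le\tau}\e^{\gamma\eps\tau'}\|S(\tau')h_0\|_{L^\infty(B_L)}.
\]
\end{lemma}
\begin{proof}
By density we may assume $h_0\in C_c^\infty$. Let $g$ be the corresponding solution of \eqref{lin} with $T=1$. Set
\[\omega_l:=d^{\eps-p-l}\e^{-1/\rho},\qquad N_l:=\sup|\nabla^lg|/\omega_l\qquad(l\in\{0,k\}),\]
with the supremum taken over $\R^n$ and the time interval in question. It is attained, since the solution also lies in the spaces with smaller $\eps$. A maximum at $t=0$ is bounded by $C\|h_0\|_{k,\eps}$, so we only consider positive maxima at positive times. We have $|\nabla^i\omega_l|\le Cd^{-i}\omega_l$ for $i\le2$, and a direct computation gives
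\begin{equation}\label{weight}
\theta\,\cD\log\omega_l=(p+l-\eps)\big(W+(\gamma-W)\rho^{-2}\big)+(\gamma-W)(\rho^{-1}-\rho^{-3}).
\end{equation}

\emph{Order $0$.} We may assume $g=N_0\omega_0$ at the maximum point. There $\nabla g=N_0\nabla\omega_0$, $\Delta g\le N_0\Delta\omega_0$ and $\cD g\ge N_0\cD\omega_0$. If $\nu=1$, then $\ub^{m-1}d^{-2}\asymp d^{-p}$. So in both cases the right-hand side of \eqref{lin} is at most $Cd^{-p}N_0\omega_0$. As $p-\eps>1$, \eqref{weight} yields
\begin{equation}\label{order0}
\gamma\rho^{-1}N_0\le C\rho^{-p}N_0 .
\end{equation}
Since $p>1$, the point satisfies $\rho\le L$ for some constant $L$. This gives the claimed bound for $N_0$ and settles case (B).

\emph{Order $k$ in case (A).} Let $G:=\nabla^kg$, with the Euclidean norm on tensors. Because $W'\le0$, the symmetric matrix $-\nabla\cG\ub$ is at most $\theta^{-1}W\,\mathrm{Id}$. We differentiate \eqref{lin} $k$ times and take the scalar product with $G/|G|$. All terms with fewer than $k$ derivatives of $g$, and all nonlocal terms, are estimated by \eqref{symb} and \eqref{interp}. This gives
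\[
\theta\,\cD|G|\le(kW+2Q)|G|+\rho^{-p}(\delta N_k+C_\delta N_0)\,\omega_k .
\]
On the other hand, \eqref{weight} and $\gamma-W\ge\frac1{2j}$ give $\theta\,\cD\log\omega_k\ge kW+\frac1{2j}(k\rho^{-2}+\rho^{-1})$. At the maximum point of $|G|/\omega_k$, we therefore obtain from \eqref{k0} that
\begin{equation}\label{orderk}
\tfrac1{4j}\rho^{-1}N_k\le\rho^{-p}(\delta N_k+C_\delta N_0).
\end{equation}
With $\delta=\frac1{8j}$ we get $N_k\le CN_0$. The intermediate orders follow from \eqref{interp}.
\end{proof}

From now on, $\cX:=\cX_{k_0,\sigma/2}$.

\begin{lemma}\label{lm:split}
There are $\eps\in(0,\frac\sigma2)$, $q\in(0,1)$ and a splitting $\cX=\cX_u\oplus\cX_s$ with the following properties. The space $\cX_u$ is finite-dimensional, and both parts are invariant under $\Sigma:=\e^{\gamma\eps}S(1)$. For an equivalent norm of the form $\|\xi\|_\cX=\max\{|\Pi_u\xi|,|\Pi_s\xi|\}$, where $\Pi_u,\Pi_s$ are the projections,
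\[|\Sigma^{-1}\xi|\le q|\xi|\ \text{ on }\cX_u,\qquad|\Sigma\xi|\le q|\xi|\ \text{ on }\cX_s .\]
\end{lemma}
\begin{proof}
Applying Lemma~\ref{lm:lin} to $S(1)h$ gives, for $l\ge1$,
\[
\|S(1)^lh\|_{k_0,\sigma/2}\le C\e^{-\gamma\sigma l/2}\|h\|_{k_0,\sigma/2}+C_l\sup_{1\le\tau\le l}\|S(\tau)h\|_{L^\infty(B_L)}.
\]
The unit ball of $\cX$ is totally bounded for the last seminorm, by the Arzel\`a--Ascoli theorem. In case (A) we use $k_0\ge1$ and the equation, and in case (B) interior parabolic regularity. So the measure of noncompactness of $S(1)^l$ is at most $C\e^{-\gamma\sigma l/2}$. By Nussbaum's formula \cite{N} (see also \cite{H}), the essential spectral radius is the limit of the $l$-th roots of these measures.

Thus the spectrum of $S(1)$ outside the closed disc of radius $\e^{-\gamma\sigma/2}$ consists of isolated eigenvalues of finite algebraic multiplicity. Choose $\eps$ such that the circle of radius $\e^{-\gamma\eps}$ avoids them. The Riesz projections and the usual adapted norms give the claim.
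\end{proof}

We fix this $\eps$ and set $\cY:=\cX_{k_1,\eps}$. By density, there is a linear map $J\colon\cX_u\to C_c^\infty(\R^n)$ with $\Pi_uJa=a$ and $|\Pi_sJa|\le|a|$.

Next we fix $R_0$ so small that $B_{5R_0}\subset\Omega$, $|B_{5R_0}|\le\frac12|\Omega|$ and $\int_{B_{5R_0}}\ub\le\frac14M_0$ for all $T$ and $t$. In case (A) we also require $\lambda,\mu\in C^\infty(\overline B_{5R_0})$. Let $\chi\in C_c^\infty(B_{2R_0};[0,1])$ equal $1$ on $B_{R_0}$, and let $\chi_1\in C_c^\infty(B_{5R_0};[0,1])$ equal $1$ on $B_{4R_0}$. For small $\eta,T>0$ and $a\in\cX_u$ with $|a|\le\eta$, we consider the positive initial datum
\begin{equation}\label{data}
u_0(x):=\chi_1(x)\ub(x,0)+T^{\gamma\eps-1}(Ja)(T^{-\gamma}x)+c\,(1-\chi_1(x)).
\end{equation}
The number $c\in[\frac{M_0}{2|\Omega|},\frac{2M_0}{|\Omega|}]$ is determined by $\io u_0=M_0$. For the corresponding solution we put
\[g:=\chi\,(u-\ub),\qquad\xi(\tau):=\e^{\gamma\eps\tau}h(\cdot,\tau),\qquad\tau_0:=-\log T,\]
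so that $\xi(\tau_0)=Ja$. By \eqref{norms}, there is $N_*\in(0,1]$ such that $\|\xi\|_\cY\le N_*$ implies $|g|\le\ub/2$. The next three lemmata assume that
\begin{equation}\label{H}
\text{the solution exists for $\tau\in[\tau_0,\tau_1]$ and satisfies $\|\xi(\tau)\|_\cY\le N_*$ there.}
\end{equation}
In them $T$ is sufficiently small, and all constants are independent of $T$, $\eta$, $a$ and $\tau_1$.

\begin{lemma}\label{lm:eq}
Under \eqref{H}, we have $u\le Cd^{-p}$ in $\Omega$, and $|\nabla^lg|\le CT^\vartheta$ for $|x|\ge R_0$ and $l\le k_1$. In $B_{R_0}$,
\begin{equation}\label{nonlin}
\cD g=\cR+\cK g-\mathbf b\cdot\nabla g+f,\qquad\cR:=\tfrac1m\Delta\big((u+1)^m-\nu\ub^m\big),
\end{equation}
where $|\nabla^l\mathbf b|\le Cd^{\eps+1-p-l}$ and $|\nabla^lf|\le Cd^{2\eps-2p-l}$ for $l\le k_1$.
\end{lemma}
\begin{proof}
In $B_{R_0}$ we have $\frac12\ub\le u\le\frac32\ub$. The first two claims thus follow from Lemma~\ref{lm:outer}, since $\nabla^l\ub_t$ is bounded on $\mathcal A$. In particular, $|\nabla^lu|\le Cd^{-p-l}$ in $B_{3R_0}$ for $l\le k_1$. Lemma~\ref{lm:riesz} and rescaled interior estimates for $\Delta v=z-u$ give $|\nabla^lz|\le Cd^{1-p-l}$ in $B_{2R_0}$.

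The field $\mathbf e:=\nabla v-\cG(\ub+g)$ is curl-free. In $B_{3R_0}$ its divergence is $F:=z-(1-\chi)(u-\ub)$, and $|F|\le Cd^{\sigma-p}$. So $\mathbf e+\cG(\mathbf 1_{B_{3R_0}}F)$ is harmonic in $B_{3R_0}$. It is bounded in $L^1(B_{3R_0})$, and hence in $L^\infty(B_{2R_0})$. Lemma~\ref{lm:riesz} gives $|\mathbf e|\le Cd^{\sigma+1-p}$ in $B_{2R_0}$. Interior estimates then give $|\nabla^l\mathbf e|\le Cd^{\sigma+1-p-l}$ in $B_{R_0}$.

Subtracting the equation for $\ub$ from \eqref{nondiv} yields \eqref{nonlin} with
\[
\mathbf b:=\cG g+\mathbf e,\qquad f:=(1-\mu_0)g^2-\mathbf e\cdot\nabla\ub+(\lambda-z)u+\mu_0u^2-\mu u^{1+\kappa}.
\]
The bounds follow from \eqref{norms}, \eqref{interp}, \eqref{sigma} and $2\eps<\sigma$. In case (A) with $\kappa=1$, we also use $|\nabla^l(\mu-\mu_0)|\le Cd^{1-l}$.
\end{proof}

\begin{lemma}\label{lm:apriori}
There are $C_1\ge1$ and $\vartheta'>0$ such that $\|Ja\|_\cY\le C_1|a|$ and, under \eqref{H},
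\[\sup_{[\tau_0,\tau_1]}\|\xi\|_\cY\le C_1\Big(\eta+\sup_{[\tau_0,\tau_1]}\|\xi\|_\cX+T^{\vartheta'}\Big).\]
\end{lemma}
\begin{proof}
We repeat the proof of Lemma~\ref{lm:lin} with $k=k_1$. Maxima at $t=0$ are bounded by $C\eta$, and maxima with $|x|\ge R_0$ by $CT^\vartheta$. We claim that at any other maximum point of order $l\in\{0,k\}$, the new terms in \eqref{nonlin} contribute at most $Cd^{2\eps-2p-l}$. For $f$ this is Lemma~\ref{lm:eq}. It also holds for $\mathbf b\cdot\nabla g$, because at such a point $\nabla|\nabla^lg|=N_l\nabla\omega_l$ and $N_l\le C$. It remains to treat $\cR$. Note that $u+1\asymp d^{-p}$ in $B_{R_0}$.

In case (B), suppose $g=N_0\omega_0$ at the point; the other sign is analogous. We have
\[\cR=D(u)(\Delta\ub+\Delta g)+D'(u)|\nabla\ub+\nabla g|^2-\ub^{m-1}\Delta\ub-(m-1)\ub^{m-2}|\nabla\ub|^2 .\]
Here $|\nabla g|\le Cg/d$ and $\Delta g\le Cg/d^2$. Replacing $u+1$ by $\ub$ in $D(u)$ and $D'(u)$ causes a relative error of at most $C(g+1)/\ub$. Hence $\cR\le Cd^{-p}N_0\omega_0+Cd^{-p}$. The first term already occurred in the linear case, and $d^{-p}\le Cd^{2\eps-2p}$.

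In case (A), $|\cR|\le Cd^{-pm-2}\le Cd^{\sigma-2p}$ by \eqref{sigma}. This settles order $0$. At order $k$, with $G=\nabla^kg$,
\[|\nabla^k\cR-D(u)\Delta G|\le CD(u)d^{-1}|\nabla G|+Cd^{-pm-2-k}.\]
At the maximum point, $G\cdot\Delta G=\frac12\Delta|G|^2-|\nabla G|^2\le Cd^{-2}|G|^2-|\nabla G|^2$. Young's inequality and $|G|\le Cd^{-p-k}$ give $G\cdot\nabla^k\cR\le Cd^{-pm-2-k}|G|$. This proves the claim.

Finally, since $\eps<p-1$,
\[\theta d^{2\eps-2p-l}\le C\theta^{\gamma\eps}\rho^{\eps-p}\omega_l\le CT^{\gamma\eps}\rho^{-1}\omega_l .\]
So \eqref{order0} and \eqref{orderk} hold with the additional term $CT^{\gamma\eps}\rho^{-1}$ on the right. The first shows that either $N_0\le CT^{\gamma\eps}$, or the point satisfies $\rho\le L$ and $N_0\le C\sup\|\xi\|_\cX$. The second gives $N_k\le C(N_0+T^{\gamma\eps})$.
\end{proof}

Over time steps of length at most one, the evolution is almost linear.

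\begin{lemma}\label{lm:almost}
Let $\delta>0$. If $T$ is small enough, \eqref{H} holds and $\tau_0\le\tau\le\tau+s\le\tau_1$ with $s\le1$, then
\[\|\xi(\tau+s)-\e^{\gamma\eps s}S(s)\xi(\tau)\|_\cX\le\delta .\]
\end{lemma}
\begin{proof}
On every fixed bounded set of $y$, equation \eqref{nonlin} becomes
\[
\xi_\tau=(\mathcal L+\gamma\eps)\xi+\nu\Delta\Xi-\tilde{\mathbf b}\cdot\nabla\xi+\tilde f,\qquad
\Xi:=\e^{\gamma\eps\tau}\frac{(Q+h+\theta)^m-Q^m}m-Q^{m-1}\xi .
\]
In case (A), $\tilde f$ includes the contribution of $\cR$. By Lemma~\ref{lm:eq} and the bound on $\cR$ above, $\tilde{\mathbf b}$, $\tilde f$ and $\Xi$ tend to $0$ uniformly as $T\to0$.

In case (A), it follows that $\xi_\tau$ is locally bounded. As $\xi$ is bounded in $\cY$, it is locally equicontinuous in $\tau$ with values in $C^{k_0}$. In case (B), the principal part of the equation is $\nabla\cdot((Q+h+\theta)^{m-1}\nabla\xi+O(1))$. It is locally uniformly parabolic, and the lower order coefficients are locally bounded. Since $\xi(\tau_0)$ is bounded in $C^1$, the local estimates in \cite[Chapter~III]{LSU} bound $\xi$ in a H\"older space and $\nabla\xi$ in $L^2$, on each cylinder $B_L\times[\tau,\tau+s]$.

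Suppose the lemma fails along a sequence $T_i\to0$, with times $\tau_{(i)}$ and steps $s_i\to s_*$. Extend $s\mapsto\xi_i(\tau_{(i)}+s)$ constantly beyond $s_i$. The bound in $\cY$ and $\eps<\frac\sigma2$ make the tails of these functions uniformly small in $\cX$. So a subsequence converges in $C([0,1];\cX)$ to some $\xi_\infty$. This limit solves $\partial_s\xi_\infty=(\mathcal L+\gamma\eps)\xi_\infty$ in distributions for $s<s_*$. By uniqueness, $\xi_\infty(s_*)=\e^{\gamma\eps s_*}S(s_*)\xi_\infty(0)$. As $S$ is strongly continuous, this is a contradiction.
\end{proof}

\section{Choosing the initial datum: Proof of Theorem~\ref{th1}}\label{sec:th1}
\begin{proof}[Proof of Theorem~\ref{th1}]
Let $C_S:=\sup_{s\le1}\|\e^{\gamma\eps s}S(s)\|_{\cX\to\cX}$. Fix $\eta$ with $C_1(C_S+3)\eta<N_*$. Then fix $T$ so small that $T^{\vartheta'}\le\eta$ and that Lemma~\ref{lm:almost} holds with $\delta=(1-q)\eta$. Write $\xi_l(a):=\xi(\tau_0+l)$. Let $K_l$ be the set of $a\in\cX_u$ with $|a|\le\eta$ for which \eqref{H} holds up to $\tau_0+l$ and $\|\xi_i(a)\|_\cX\le\eta$ for $i=0,\dots,l$. Then $K_0=\{|a|\le\eta\}$.

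Let $a\in K_l$. As long as \eqref{H} holds and $\tau\le\tau_0+l+1$, Lemma~\ref{lm:almost} gives $\|\xi\|_\cX\le(C_S+1)\eta$. Lemma~\ref{lm:apriori} then gives $\|\xi\|_\cY\le C_1(C_S+3)\eta<N_*$, and $u$ is bounded by Lemma~\ref{lm:eq}. By continuity and Lemma~\ref{lm:loc}, \eqref{H} thus holds up to $\tau_0+l+1$. Moreover,
\[|\Pi_s\xi_{l+1}|\le q\eta+(1-q)\eta=\eta,\qquad|E_l|\le(1-q)\eta,\quad\text{where }E_l:=\Pi_u(\xi_{l+1}-\Sigma\xi_l).\]
Hence $K_{l+1}=\{a\in K_l:|\Pi_u\xi_{l+1}(a)|\le\eta\}$.

The solutions with $a\in K_l$ are uniformly bounded up to $\tau_0+l+1$. By parabolic compactness and uniqueness, they depend continuously on $a$ in the supremum norm. Interpolation with the bound in $\cY$ shows that $\xi_{l+1}\colon K_l\to\cX$ is continuous. By induction, every $K_l$ is compact.

Extend each $E_l$ to a continuous map $K_0\to\cX_u$ with $|E_l|\le(1-q)\eta$. For $L\in\mathbb N$, consider
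\[
(a_0,\dots,a_{L-1})\mapsto\big(\Sigma^{-1}(a_{l+1}-E_l(a_0))\big)_{l=0}^{L-1},\qquad a_L:=0 .
\]
Since $q(2-q)\le1$, this maps $K_0^L$ continuously into itself. By Brouwer's theorem it has a fixed point, and there $a_{l+1}=\Sigma a_l+E_l(a_0)$. Induction on $l$ shows that $a_0\in K_l$ and $\Pi_u\xi_l(a_0)=a_l$ for all $l\le L$. So $K_L\ne\emptyset$.

By compactness, some $a$ lies in all $K_l$. Its solution satisfies \eqref{H} for all $\tau_1$. Therefore $u\le Cd^{-p}$ in $\Omega\times[0,T)$, and $\theta u-Q(y)=\e^{-\gamma\eps\tau}\xi\to0$ locally uniformly in $y$.
\end{proof}

\section{Scale-invariant upper estimates: Proof of Theorem~\ref{th2}}\label{sec:rad}
For $m\ge2-\frac4n$, Theorem~\ref{th2} is contained in Theorem~\ref{th1}(B). In this section we therefore assume $m<2-\frac4n$, that is, $p:=p_*<\frac n2$. In particular $n\ge3$. Note that $mp=2p-2$, and put $\sigma:=\min\{1,\alpha+p(1-\kappa)\}>0$. For radial solutions, let
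\[w(r,t):=\int_0^rs^{n-1}u(s,t)\,ds,\qquad W:=r^{-n}w,\qquad Z:=r^pW,\qquad P:=r^pu .\]
Suppose that $u\le Kr^{-p}$ and $z\le Kr^{1-p}$ on an interval $(0,r_2)$ with $r_2\le1$. Then on this interval
\begin{equation}\label{weq}
w_t=r^{n-1}D(u)u_r+wu+F,\qquad|F|\le C_Kr^{n-2p+\sigma},
\end{equation}
where $F:=-u\int_0^rs^{n-1}z\,ds+\int_0^rs^{n-1}(\lambda u-\mu u^{1+\kappa})\,ds$. The bound on $F$ uses $n>2p$.

The following lemma uses a moment functional of the type employed in \cite{W18,BFL,F21}. It is essential that its threshold $Z_1$ does not depend on $K$.

\begin{lemma}\label{lm:moment}
There is $Z_1=Z_1(n,m)>0$ such that for each $K>0$ there is $r_K\in(0,\min\{1,R\})$ with the following property. Let $r_0\le r_K$, $t_0\ge0$ and $w(\frac{r_0}2,t_0)\ge Z_1r_0^{n-p}$. Then it is impossible that $\tmax>t_0+r_0^p$ and
\[u\le nW+r^{-p},\qquad u\le Kr^{-p},\qquad z\le Kr^{1-p}\qquad\text{in }(0,r_0)\times[t_0,t_0+r_0^p].\]
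\end{lemma}
\begin{proof}
Assume otherwise, and let $\phi(t):=\int_0^{r_0}(r_0-r)w\,dr$ and $\psi(t):=\int_0^{r_0}r^nW^2\,dr$. Integration by parts gives
\[\int_0^{r_0}(r_0-r)wu\,dr=\frac12\int_0^{r_0}\big((n-1)(r_0-r)+r\big)r^{-n}w^2\,dr\ge\frac{r_0}2\psi .\]
By $(u+1)^m\le C(W^m+r^{-mp})$ and Young's inequality,
\[
\int_0^{r_0}(r_0-r)r^{n-1}D(u)u_r\,dr\ge-\frac{n-1}mr_0\int_0^{r_0}r^{n-2}(u+1)^m\,dr\ge-\frac{r_0}4\psi-Cr_0^{n+2-2p},
\]
with $C=C(n,m)$. For small $r_K$, the term $F$ in \eqref{weq} contributes at most $r_0^{n+2-2p}$ in modulus. Also $\phi^2\le r_0^{n+3}\psi$. Hence $y(s):=r_0^{p-n-2}\phi(t_0+r_0^ps)$ satisfies
\[y'\ge\tfrac14y^2-C_0\quad\text{on }(0,1],\qquad y(0)\ge\tfrac18Z_1,\]
with $C_0=C_0(n,m)$. If $\frac18Z_1>\max\{8,\sqrt{8C_0}\}$, then $y'\ge\frac18y^2$ and $y$ blows up before $s=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}(ii)]
Under \eqref{mono}, radially nonincreasing data for (JL) yield $u_r\le0$; this is shown in the proof of \cite[Lemma~5.1]{BFL}. Thus $u\le nW$, and $W$ is nonincreasing in $r$. Let $K_1:=4^nZ_1$ and $K:=\max\{nK_1,M_0\e^{\lambda_1}/|\Omega|\}$. Choose $r_1\le r_K$ so small that $\int_{B_{r_1}}u_0\ge M_1$ implies $Z(r_1,0)\ge K_1$. Put $t_1:=0$ and suppose $\tmax>1$.

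Assume that $Z(r_i,t_i)\ge K_1$, where $r_i\le2^{1-i}r_1$ and $t_i\le1-2^{1-i}$. Let $r_0:=r_i/2$. Then $W(\frac{r_0}2,t_i)\ge K_1r_i^{-p}$, so $w(\frac{r_0}2,t_i)\ge Z_1r_0^{n-p}$. If $Z<K_1$ held in $(0,r_0]\times[t_i,t_i+r_0^p]$, we would have $u\le Kr^{-p}$ there, contrary to Lemma~\ref{lm:moment}. So this set contains a point $(r_{i+1},t_{i+1})$ with $Z\ge K_1$, and the induction continues. We obtain $u(0,t_i)\ge nK_1r_i^{-p}\to\infty$ with $t_i\le1$, which contradicts $\tmax>1$.
\end{proof}

Without monotonicity, we aim for an inequality $P\le\Phi(Z)$. With $s=\log r$ we have $Z_s=P-X_*Z$. The equations $u_t=\frac1m\Delta u^m+r^{1-n}wu_r+u^2$ and $w_t=r^{n-1}u^{m-1}u_r+wu$ take the form
\begin{equation}\label{PZ}
\begin{aligned}
r^pP_t&=\tfrac1m(\partial_s-mp)(\partial_s-mp+n-2)P^m+Z(P_s-pP)+P^2,\\
r^pZ_t&=P^{m-1}(P_s-pP)+ZP .
\end{aligned}
\end{equation}
Suppose that $P-\Phi(Z)$ vanishes to second order in $s$ at some point, and let $E:=\Phi-X_*Z$. Then $P_s=\Phi'E$ and $P_{ss}=\Phi''E^2+\Phi'(\Phi'-X_*)E$ there. So \eqref{PZ} gives $r^p(P-\Phi(Z))_t=\cV[\Phi]+\cI[\Phi]$, where
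\begin{align*}
\cV[\Phi]&:=\Phi^{m-1}\Big(\Phi''E^2+(m-1)\frac{\Phi'^2E^2}\Phi+(2-3p)\Phi'E+p\Phi\Phi'-p(n-2p)\Phi\Big),\\
\cI[\Phi]&:=\Phi^2-pZ\Phi-X_*Z^2\Phi'
\end{align*}
are the contributions of diffusion and aggregation.

These expressions have a second description. Let $\ub>0$ and $\wb$ be functions of $r$ with $\wb'=r^{n-1}\ub$ and $\Lambda:=r^n\ub-X_*\wb>0$. Then $r^{p-n}\wb$ is increasing, so $r^p\ub=\Phi(r^{p-n}\wb)$ defines a function $\Phi$, and $\Phi'=r\Lambda'/\Lambda$. If $w_t=\cN$, then $u_t=r^{1-n}\cN'$, and hence $r^p(P_t-\Phi'Z_t)=r^{2p+1-n}\Lambda(\cN/\Lambda)'$. This shows that
\begin{equation}\label{ident}
\cV[\Phi]=r^{2p+1-n}\Lambda\Big(\frac{r^{n-1}\ub^{m-1}\ub'}\Lambda\Big)',\qquad
\cI[\Phi]=r^{2p+1-n}\Lambda\Big(\frac{\wb\ub}\Lambda\Big)' .
\end{equation}

\begin{lemma}\label{lm:barrier}
Let $m>1-\frac2n$. There are arbitrarily large $Z_2$ for which some positive $\Phi\in C^2([0,Z_2])$ satisfies $X_*Z<\Phi(Z)\le nZ+1$ on $[0,Z_2)$, $\Phi(Z_2)=X_*Z_2$, and $\cV[\Phi]+\cI[\Phi]<0$ on $[0,Z_2]$.
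\end{lemma}
\begin{proof}
\emph{Step 1: a barrier vanishing at $0$.} For $A>0$, let
\[\Phi_0(Z):=\frac{nZ}{1+(Z/A)^{2/p}},\qquad Z_2:=A\,(p/X_*)^{p/2}.\]
First let $A=1$. With $X:=\Phi_0/Z$ we compute
\[\cI[\Phi_0]=-\Big(1-\frac{2X_*}{np}\Big)X(n-X)Z^2 .\]
The condition $m>1-\frac2n$ is equivalent to $2X_*<np$. So $\cI[\Phi_0]\le-cZ^{2+2/p}$ on $(0,Z_2]$. Near $Z=0$, the function $\Phi_0$ arises from $\wb_0=r^nW_0$ and $\ub_0=nW_0+rW_0'$, where $W_0$ is the smooth even solution of
\[W_0'=-\frac{nrW_0^{1+2/p}}{1+r^2W_0^{2/p}},\qquad W_0(0)=1 .\]
The first quotient in \eqref{ident} is then smooth and even. Hence $\cV[\Phi_0]=O(r^{2p+2})$, and $|\cV[\Phi_0]|\le CZ^{2+2/p}$ on $(0,Z_2]$.

Passing to general $A$ multiplies $Z$, $\ub_0$ and $\wb_0$ by $A$, $\cV$ by $A^m$ and $\cI$ by $A^2$. As $m<2$, we have $\cV[\Phi_0]+\cI[\Phi_0]<0$ on $(0,Z_2]$ for all large $A$. We fix such an $A$.

\emph{Step 2: modification near $0$.} Let $r_*$ be small; the constants below do not depend on $r_*$ or $\delta$. For small $\delta>0$, define $r_\delta$ by $\delta r_\delta^{2-n}=\frac12\ub_0(0)^m$. On $[r_\delta,r_*]$, put
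\[\ub_\delta:=(\ub_0^m-\delta r^{2-n})^{1/m},\qquad\wb_\delta:=\int_{r_\delta}^rs^{n-1}\ub_\delta\,ds .\]
Then $\ub_\delta\asymp1$, $\ub_\delta'\ge-Cr$ and
\[|\ub_\delta-\ub_0|+r|\ub_\delta'-\ub_0'|\le C\delta r^{2-n},\qquad|\wb_\delta-\wb_0|\le C\delta r^2\le Cr^n .\]
For small $r_*$, it follows from $n\wb_\delta\le r^n(\ub_\delta+Cr^2)$ that $\Lambda_\delta\asymp r^n$. Likewise $\Lambda_\delta'=r^{n-1}(p\ub_\delta+r\ub_\delta')\ge cr^{n-1}$. Let $\cN_\delta:=r^{n-1}\ub_\delta^{m-1}\ub_\delta'+\wb_\delta\ub_\delta$. Both $\cN_\delta-\cN_0-\frac{n-2}m\delta$ and $\Lambda_\delta-\Lambda_0$ are $O(\delta r^2)$ with derivatives $O(\delta r)$, while $\cN_0=O(r^n)$ and $\cN_0'=O(r^{n-1})$. By Step~1 and \eqref{ident}, $(\cN_0/\Lambda_0)'<0$. Therefore, for small $r_*$,
\[
(\cN_\delta/\Lambda_\delta)'\le(\cN_0/\Lambda_0)'+C\delta r^{1-n}-c\delta r^{-1-n}<0 .
\]
By \eqref{ident}, the associated function $\Phi_\delta$ satisfies $\cV[\Phi_\delta]+\cI[\Phi_\delta]<0$. It is defined up to $Z=0$, and $X_*Z<\Phi_\delta\le1$ if $r_*$ is small.

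As $\delta\to0$, we have $\Phi_\delta\to\Phi_0$ in $C^2$ on a fixed compact interval in $(0,r_*^{p-n}\wb_0(r_*))$. On this interval we pass from $\Phi_\delta$ to $\Phi_0$ with a fixed cut-off function. For small $\delta$, the strict inequalities persist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}(i)]
Take $\Phi$ from Lemma~\ref{lm:barrier} with $Z_2>2^nZ_1$. We will choose $r_2$ small, and then $r_0<r_2/4$ small.

\emph{The initial datum.} Fix $\eta\in(0,1)$ so small that $\tilde\Phi(Z):=\min\{nZ,(1-\eta)\Phi(Z)\}>X_*Z$ on $(0,2^nZ_1]$. On $(0,\frac{r_0}2]$, solve
\[rZ'=\tilde\Phi(Z)-X_*Z,\qquad Z(r_0/2)=2^nZ_1,\]
and put $u_0:=r^{-p}\tilde\Phi(Z)$. Since $\tilde\Phi=nZ$ near $Z=0$, this function is constant near $r=0$, and $Z$ is indeed its normalized mass function. Continue $u_0$ linearly down to a constant $c\in(0,2M_0/|\Omega|]$ on a very short interval inside $(\frac{r_0}2,r_0)$, and by $c$ afterwards. The mass in $B_{r_0}$ is $O(r_0^{n-p})$, so $c$ can be chosen such that $\io u_0=M_0$.

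If the interval is short enough and $2M_0r_2^p/|\Omega|<\min\Phi$, then $P<\Phi(Z)$ on $(0,r_2]$ at $t=0$. Here and below we use that $P\le\Phi(Z)$ keeps $Z$ below $Z_2$, by ODE comparison in $Z_s=P-X_*Z$. Moreover, $w(\frac{r_0}2,0)\ge Z_1r_0^{n-p}$.

\emph{Preservation of the barrier.} Suppose $\tmax>r_0^p$. As long as $P\le\Phi(Z)$ on $(0,r_2]$ and $t\le r_0^p$, we have $P\le nZ_2+1$ there. For small $r_0$, Lemma~\ref{lm:outer} with $R_0=r_2$ gives $u\le2M_0/|\Omega|+1$ for $r\ge r_2$. By Lemma~\ref{lm:riesz}, $u\le Kr^{-p}$ and $z\le Kr^{1-p}$ in $\Omega$, with $K$ independent of $r_0$ and $r_2$. If $r_2$ is small, then $P<\min\Phi$ at $r=r_2$. The same holds near $r=0$, since $u$ is bounded.

At a first contact we would thus have $r\in(0,r_2)$ and $(P-\Phi(Z))_t\ge0$. Also $P=\Phi$, $P_s=\Phi'E$ and $P_{ss}\le\Phi''E^2+\Phi'(\Phi'-X_*)E$. As $D(u)>0$, we may replace $P_{ss}$ by this bounded quantity when estimating $P_t$ from above. Since $u\ge r^{-p}\min\Phi$ at this point, replacing $u+1$ by $u$ in $D$ and $D'$ causes a relative error $O(r^p)$. The remaining differences between \eqref{nondiv}, \eqref{weq} and \eqref{PZ} come from $z$, $\lambda$ and $\mu$, and they contribute $O(r^\sigma)$. Hence
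\[0\le r^p(P-\Phi(Z))_t\le\max_{[0,Z_2]}\big(\cV[\Phi]+\cI[\Phi]\big)+Cr_2^\sigma,\]
with $C$ independent of $r_0$ and $r_2$. This is impossible for small $r_2$.

So $P\le\Phi(Z)\le nZ+1$ on $(0,r_2]\times[0,r_0^p]$. For $r_0\le r_K$ this contradicts Lemma~\ref{lm:moment}. Thus $\tmax\le r_0^p$.
\end{proof}

\section{Optimality: Proof of Proposition~\ref{prop}}
The argument is the $L^q$ method of \cite{TW,KS,WMZ}, supplemented in case (ii) by Hardy's inequality.

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $U:=u+1$, $q>1$ and $f:=U^{(q+m-1)/2}$. We test the first equation with $U^{q-1}$ and use $-\Delta v\le u$ and $q\int_0^us(s+1)^{q-2}\,ds\le uU^{q-1}$. With $c_q:=\frac{4(q-1)}{(q+m-1)^2}$, this gives
\begin{equation}\label{Lq}
\frac1q\frac d{dt}\io U^q+c_q\io|\nabla f|^2\le\frac{q-1}q\io U^{q-1}u^2+\lambda_1\io U^q-\io\mu U^{q-1}u^{1+\kappa}.
\end{equation}
It suffices to bound $u$ in $L^q(\Omega)$ for all large $q$. Then $\nabla v$ is bounded, and Moser iteration \cite[Lemma~A.1]{TaoW} bounds $u$.

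(i) Let $q_0:=n/p_*>1$, so that $\frac{q_0-1}{q_0}=\mu_*$. By \eqref{Lq}, $\|U\|_{L^{q_0}}$ is bounded on bounded time intervals. For $q\in[q_0,q_0+1]$, the Gagliardo--Nirenberg inequality gives
\[\io U^{q+1}\le C\|f\|_{H^1}^2\|U\|_{L^{q_0}}^{2-m},\]
with $C$ independent of $q$. The first and last terms on the right of \eqref{Lq} sum to at most $(\frac1{q_0}-\frac1q)\io U^{q+1}$. Also $f^2\le\delta U^{q+1}+C_\delta$, as $m<2$. On a given bounded time interval, we can therefore absorb these terms for some $q_1>q_0$ close to $q_0$, and $\|U\|_{L^{q_1}}$ is bounded. Since $q_1>q_0$, the Gagliardo--Nirenberg and Young inequalities now give $\io U^{q+1}\le c_q\io|\nabla f|^2+C$ for all large $q$. So \eqref{Lq} bounds $\|U\|_{L^q}$ on that interval.

(ii) Let $x_0=0$. Since $\kappa>\kappa_*$, there is $b\in(0,2)$ such that $\vartheta:=\frac\alpha{\alpha+b}$ satisfies $\vartheta(m-1)+(1-\vartheta)\kappa>1$. The product $(|x|^{-b}f^2)^\vartheta(|x|^\alpha U^{q+\kappa})^{1-\vartheta}$ is then a power of $U$ with exponent larger than $q+1$. Hence, for every $\delta>0$,
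\[U^{q+1}\le\delta|x|^{-b}f^2+\delta|x|^\alpha U^{q+\kappa}+C_\delta .\]
Hardy's inequality gives $\io|x|^{-b}f^2\le C\|f\|_{H^1}^2$. Moreover, $f^2\le U^{q+1}$ and $|x|^\alpha U^{q+\kappa}\le C(\mu U^{q-1}u^{1+\kappa}+1)$. For small $\delta$, \eqref{Lq} yields $\frac d{dt}\io U^q+\io U^q\le C$, and so a bound that is uniform in time.
\end{proof}

\end{document}
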